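\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bfx}{\boldsymbol{x}}
\newcommand{\bfy}{\boldsymbol{y}}
\newcommand{\bfc}{\boldsymbol{c}}

\begin{document}

\title{\textbf{PIR with Low Storage Overhead:\\ Residue Classes instead of Designs}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A private information retrieval (PIR) protocol lets a user read one bit of a database while hiding from every server which bit is being read. Fazeli, Vardy, and Yaakobi proved that any linear $k$-server PIR protocol can be emulated on $s+r$ servers, each holding a $1/s$ fraction of the database in coded form, where $r\le k\sqrt{s}\,(1+o(1))$ for fixed $k$, and $r=1$ for $k=2$. Earlier derivations of this bound rest on the existence of Steiner systems or of primes in short intervals.

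We give a short proof that uses only divisibility of integers and quotes no other result. Each redundant server stores the sum of the parts of the database whose indices lie in one residue class. The moduli are $k-1$ consecutive terms of the progression $1,\,1+k!,\,1+2k!,\ldots$, and the queries are distributed by a single random cyclic shift. This gives $r\le(k-1)\sqrt{s}+O_k(1)$ for every $s$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Private information retrieval was introduced by Chor, Goldreich, Kushilevitz, and Sudan~\cite{CGKS}. A user, Alice, wants one bit of an $n$-bit database, and no individual server may learn anything about its position. In the classical model each of $k\ge2$ servers keeps a full copy of the database. The \emph{storage overhead}, that is, the number of bits stored per database bit, is then $k$.

Fazeli, Vardy, and Yaakobi~\cite{FVY} (see also~\cite{VY}) showed that the copies are unnecessary. If the database is cut into $s$ parts and the parts are suitably encoded, then every linear protocol can be run with overhead $1+O(s^{-1/2})$. In this paper we ask how little is needed to prove their theorem, including its leading constant.

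\subsection{Our Contributions}

We prove the following statement, whose terms are defined in Section~\ref{sec:prelim}. Part (a) is the emulation theorem~\cite[Theorem~5]{FVY}. Part (b) implies the redundancy bound announced in the abstract of~\cite{FVY}.

\begin{theorem}\label{thm:main}
Let $k\ge2$ and $s\ge1$.
\begin{enumerate}
\item[(a)] Every $[m,s]$ $k$-server PIR code turns every linear $k$-server PIR protocol $\cP$ into an $(m,s)$-server coded PIR protocol. The latter uploads at most $mU$ bits and downloads at most $mD$ bits, where $U$ and $D$ are the upload and download of $\cP$ on a database of $n/s$ bits.
\item[(b)] There is an explicit $[s+r,s]$ $k$-server PIR code with
\[
r<(k-1)\sqrt{s}+\binom{k}{2}k!\,,
\]
and with $r=1$ when $k=2$.
\end{enumerate}
In particular, for fixed $k$ one code serves all linear protocols, we have $r\le k\sqrt{s}$ for all large $s$, and the storage overhead $(s+r)/s$ tends to $1$.
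\end{theorem}

The simplification lies mainly in part (b). Number the parts $1,\ldots,s$ and store their sums over the residue classes of $k-1$ coprime moduli, each at least $\sqrt{s}$. Two different indices cannot agree modulo two of the moduli, and this is exactly the disjointness that a PIR code requires. Suitable moduli can be written down directly, because they need not be prime. The code is defined in the same way for every $s$, and the case $k=2$ is the single modulus $1$. For part (a) we follow the idea of~\cite{FVY}, arranged so that correctness and privacy each take one formula.

\subsection{Related work}

In~\cite{FVY}, the bound on $r$ comes from Steiner systems, whose existence is Wilson's theorem~\cite{Wilson}. The same paper obtains the order $\sqrt{s}$ from quoted dimension formulas for certain cyclic codes. Its elementary cubic construction has redundancy of order $s^{1-1/(k-1)}$. Rao and Vardy~\cite{RV} proved that the order $\sqrt{s}$ is optimal for $k\ge3$.

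The closest earlier work, and the simplest earlier route known to us, is the array construction of Asi and Yaakobi~\cite{AY}. It places $s=p^2$ symbols in a square of prime side and sums them along diagonals. Related constructions from affine spaces are given by Giulietti, Sabatini, and Timpanella~\cite{GST}. For general $s$ one pads up to the next prime square. To retain the bound $k\sqrt{s}\,(1+o(1))$ for every $k$, one then needs primes in intervals $[x,(1+\epsilon)x]$, which are usually obtained from the prime number theorem. Our proof dispenses with the array, the padding, and the primes. (The factorial that we use could also be grafted onto the array construction, by taking the side to be $1$ modulo $k!$.)

The ingredients are classical. Residue classes of coprime moduli are the pools of the Chinese remainder sieve in group testing~\cite{EGH}. Producing coprime integers from a factorial is the device behind G\"odel's coding of finite sequences~\cite{Godel}. The observation that parity sets with pairwise intersections of size at most one yield PIR codes is~\cite[Lemma~7]{FVY}, and the random reassignment of roles to servers is also from~\cite{FVY}. We are not aware of an earlier use of this combination for PIR codes. Everything that we use is proved below.

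\subsection{Organization}

Section~\ref{sec:prelim} fixes the model. Sections~\ref{sec:coded} and~\ref{sec:cons} prove parts (a) and (b) of Theorem~\ref{thm:main}. Section~\ref{sec:asymp}, which is not needed for that theorem, recovers the slightly smaller leading constant of the Steiner system construction by the same means. Section~\ref{sec:conc} concludes.

\section{Definitions and Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\ldots,n\}$ and $\Z_k=\{0,\ldots,k-1\}$, with addition modulo $k$. Data and answers are added over $\F_2$. The following definitions are those of~\cite{FVY}, in lighter notation.

\begin{definition}
In a \textbf{$k$-server PIR protocol}, servers numbered by $\Z_k$ all hold a database $\bfy\in\F_2^N$. To read $y_i$, Alice draws random queries $(q_0,\ldots,q_{k-1})$ and sends $q_t$ to server $t$, which replies with $\cA_t(\bfy,q_t)$. The maps $\cA_t$ are public, and two conditions hold.
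\begin{itemize}
\item \textbf{Correctness.} Alice always recovers $y_i$ from the $k$ answers.
\item \textbf{Privacy.} For each $t$, the distribution $\mu_t$ of $q_t$ does not depend on $i$.
\end{itemize}
The protocol is \textbf{linear} if $\cA_t(\bfy+\bfy',q)=\cA_t(\bfy,q)+\cA_t(\bfy',q)$ for all $t,\bfy,\bfy',q$.
\end{definition}

Queries have a fixed length $u$ and answers a fixed length $v$, so the upload is $U=ku$ and the download is $D=kv$.

\begin{definition}
In an \textbf{$(m,s)$-server coded PIR protocol}, the database consists of parts $\bfx_1,\ldots,\bfx_s\in\F_2^{n/s}$, and server $h\in[m]$ stores a function $\bfc_h\in\F_2^{n/s}$ of these parts. To read bit $i$ of $\bfx_\ell$, Alice sends one query to each server and receives one answer from each. She must always recover the bit, and the distribution of each server's query must not depend on the pair $(\ell,i)$.
\end{definition}

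\begin{definition}
A linear encoding $(x_1,\ldots,x_s)\mapsto(c_1,\ldots,c_m)$ over $\F_2$ is an \textbf{$[m,s]$ $k$-server PIR code} if every $\ell\in[s]$ has pairwise disjoint \emph{recovery sets} $R_0,\ldots,R_{k-1}\subseteq[m]$ such that, for all messages,
\begin{equation}\label{eq:rec}
\sum_{h\in R_j}c_h=x_\ell\qquad(j\in\Z_k).
\end{equation}
Its \emph{redundancy} is $r=m-s$.
\end{definition}

We apply such a code to the parts $\bfx_1,\ldots,\bfx_s$ one coordinate at a time, so that \eqref{eq:rec} also holds for the stored vectors.

\section{Coded PIR Schemes}\label{sec:coded}

The following example shows both halves of the proof on a small scale.

\begin{example}\label{ex:six}
Let $k=3$ and $s=6$. Six servers store $\bfx_1,\ldots,\bfx_6$. Five more store the sums over the residue classes modulo $2$ and modulo $3$:
\[
\bfx_1+\bfx_3+\bfx_5,\quad \bfx_2+\bfx_4+\bfx_6;\qquad
\bfx_1+\bfx_4,\quad \bfx_2+\bfx_5,\quad \bfx_3+\bfx_6 .
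\]
The contents of each of the three disjoint groups
\[
\{\bfx_1\},\qquad\{\bfx_3,\ \bfx_5,\ \bfx_1+\bfx_3+\bfx_5\},\qquad\{\bfx_4,\ \bfx_1+\bfx_4\}
\]
add up to $\bfx_1$. By linearity, a group whose members all answer the same query acts as one server holding $\bfx_1$. Thus Alice can run a $3$-server protocol on $\bfx_1$ with overhead $11/6$. To conceal which part she is reading, she rotates the three roles at random and sends the five idle servers the same message as the first group.
\end{example}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}(a)]
Encode the parts as $\bfc_1,\ldots,\bfc_m$ and store $\bfc_h$ on server $h$. Suppose that Alice wants bit $i$ of $\bfx_\ell$, and let $R_0,\ldots,R_{k-1}$ be the recovery sets of $\ell$. Set $\chi(h)=j$ for $h\in R_j$, and $\chi(h)=0$ if $h$ lies in no recovery set. Alice draws the queries $(q_0,\ldots,q_{k-1})$ of $\cP$ for the index $i$ and, independently, a uniform shift $\rho\in\Z_k$. To server $h$ she sends the pair $(t,q_t)$ with $t=\chi(h)+\rho$, and the server returns $\cA_t(\bfc_h,q_t)$.

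\emph{Correctness.} For each $t\in\Z_k$, all servers in $R_{t-\rho}$ receive $(t,q_t)$. By linearity and \eqref{eq:rec}, their answers add up to
\[
\sum_{h\in R_{t-\rho}}\cA_t(\bfc_h,q_t)=\cA_t(\bfx_\ell,q_t).
\]
So Alice has all $k$ answers of $\cP$ on the database $\bfx_\ell$, and she recovers its $i$-th bit.

\emph{Privacy.} Since $\chi(h)+\rho$ is uniform and independent of the queries,
\[
\Pr[\text{server $h$ receives }(t,q)]=\mu_t(q)/k,
\]
which depends on neither $\ell$ nor $i$.

\emph{Communication.} Each server receives $u+\lceil\log_2k\rceil\le ku=U$ bits and returns $v\le D$ bits.\footnote{The first inequality assumes $u\ge1$. In the degenerate case $u=0$, Alice sends nothing and each server returns all $k$ answers, at a total cost of $mU=0$ and $mD$.}
\end{IEEEproof}

\begin{remark}
Padding turns the two bounds into the equalities stated in~\cite{FVY}. Without padding, each server handles just one query and one answer of $\cP$, together with the role $t$. This is also the cost of the protocol in~\cite{FVY}, whose servers likewise must be told their role. For fixed $k$ and $s$, the communication is therefore within a constant factor of that of $\cP$.
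\end{remark}

\section{PIR Codes from Residue Classes}\label{sec:cons}

We now extend the code of Example~\ref{ex:six}. Given positive integers $d_1,\ldots,d_{k-1}$, the \emph{residue code} consists of the information bits $x_1,\ldots,x_s$ followed by the parity bits
\[
p_{j,a}=\sum_{\substack{h\in[s]\\ h\equiv a\ (\mathrm{mod}\ d_j)}}x_h\qquad(j\in[k-1],\ \ 0\le a<d_j).
\]
Its redundancy is $d_1+\cdots+d_{k-1}$.

\begin{lemma}\label{lem:code}
If $d_j$ and $d_{j'}$ are coprime and $d_jd_{j'}\ge s$ whenever $j\ne j'$, then the residue code is a $k$-server PIR code.
\end{lemma}
\begin{IEEEproof}
Fix $\ell\in[s]$. Naming coordinates by their contents, take $R_0=\{x_\ell\}$ and
\[
R_j=\{p_{j,\,\ell\bmod d_j}\}\cup\{x_h:\ h\ne\ell,\ d_j\mid h-\ell\}\qquad(j\in[k-1]).
\]
Each set sums to $x_\ell$. No two sets share a parity bit, and only $R_0$ contains $x_\ell$. If $x_h$ lay in both $R_j$ and $R_{j'}$, then $d_jd_{j'}$ would divide $h-\ell$, although $0<|h-\ell|<s$.
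\end{IEEEproof}

It remains to find coprime moduli just above $\sqrt{s}$.

\begin{lemma}\label{lem:moduli}
For real $z\ge1$, let $d_1<\cdots<d_{k-1}$ be the first $k-1$ integers that are at least $z$ and congruent to $1$ modulo $k!$. Then they are pairwise coprime, and $d_j<z+j\cdot k!$.
\end{lemma}
\begin{IEEEproof}
The bound holds because the terms are spaced $k!$ apart. A prime dividing $d_j$ and $d_{j'}$, where $j<j'$, divides their difference $(j'-j)\,k!$. As $j'-j<k$, it divides $k!$, contrary to $d_j\equiv1\pmod{k!}$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}(b)]
Apply Lemma~\ref{lem:code} to the moduli of Lemma~\ref{lem:moduli} with $z=\sqrt{s}$. Then $r=\sum_jd_j<(k-1)\sqrt{s}+\binom{k}{2}k!$. For $k=2$ the hypothesis of Lemma~\ref{lem:code} is vacuous, so we may take $d_1=1$ instead, which gives $r=1$.
\end{IEEEproof}

This completes the proof of Theorem~\ref{thm:main}.

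\section{Asymptotic Behavior of the Redundancy}\label{sec:asymp}

The Steiner system construction~\cite[Theorem~8]{FVY} has leading constant $\sqrt{(k-1)(k-2)}$, slightly below $k-1$. To see that Wilson's theorem is not needed for this constant either, note that no information bit of a residue code enters two parities of the same modulus. The parities of one modulus can therefore be reused, recursively, for further information bits. This is the familiar step of filling in the groups of a design, and the packing estimate that it yields is due to Erd\H{o}s and Hanani~\cite{EH}.

\begin{theorem}\label{thm:sharp}
For fixed $k\ge3$ and $s\to\infty$, there are $[s+r,s]$ $k$-server PIR codes with
\[
r\le(1+o(1))\sqrt{(k-1)(k-2)\,s}.
\]
\end{theorem}
\begin{IEEEproof}
Put $w=k-1$. A \emph{packing} is a family of $w$-subsets of $[r]$, any two of which share at most one point. Let $f(r)$ be the largest size of a packing. Given a packing $T_1,\ldots,T_s$, append to $x_1,\ldots,x_s$ the parities $p_a=\sum_{h:\,a\in T_h}x_h$ for $a\in[r]$. Then $\{x_\ell\}$ and the $w$ sets
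\[
\{p_a\}\cup\{x_h:\ h\ne\ell,\ a\in T_h\}\qquad(a\in T_\ell)
\]
each sum to $x_\ell$. They are disjoint because $|T_h\cap T_\ell|\le1$ for $h\ne\ell$. Hence redundancy $r$ is achievable whenever $f(r)\ge s$, and it suffices to show that $L=\liminf_{r\to\infty}f(r)/r^2$ is at least $1/(w(w-1))$.

For large $r$, apply Lemma~\ref{lem:moduli} with $z=\lfloor r/w\rfloor-w\cdot k!$. Since $z\le d_j\le r/w$, we can choose disjoint groups of sizes $d_1,\ldots,d_w$ in $[r]$ and label group $j$ by the residues modulo $d_j$. For each $h\in[z^2]$, form the $w$-set that takes the point $h\bmod d_j$ from group $j$, for every $j$. Two of these sets share at most one point, because $d_j$ and $d_{j'}$ are coprime and $d_jd_{j'}\ge z^2$. Each of them meets every group exactly once, so we may add a packing of size $f(z)$ inside every group. Thus
\[
f(r)\ge z^2+w\,f(z).
\]
Dividing by $r^2$ and using $z/r\to1/w$, we get $L\ge(1+wL)/w^2$. Moreover $L$ is finite, since $f(r)\le\binom{r}{2}$. It follows that $L\ge1/(w(w-1))$.
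\end{IEEEproof}

\section{Conclusions and Open Problems}\label{sec:conc}

The theorem of Fazeli, Vardy, and Yaakobi follows from a random cyclic shift and the fact that an index in $[s]$ is determined by its residues modulo two coprime integers of size at least $\sqrt{s}$. Our concern has been the proof for fixed $k$, and we do not improve the best known redundancy. The additive constant in Theorem~\ref{thm:main} grows quickly with $k$. For concrete parameters, one should choose small moduli directly in Lemma~\ref{lem:code}.

We leave two questions. Is there an equally elementary construction whose additive constant is polynomial in $k$? And for large fixed $k$, can the coefficient of $\sqrt{s}$ in the redundancy of a binary PIR code be made much smaller than $k$?

\end{document}
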